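\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Hex}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\newcommand{\vf}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\fact}[1]{\medskip\noindent\emph{Fact #1.}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{A polynomial counterexample to the limit set dichotomy,\\
and a trichotomy for analytic cooperative systems in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sontag and Wang showed that Hirsch's limit set dichotomy can fail for a $C^1$ cooperative system in $\R^3$. We give a polynomial counterexample in $\R^3$, and we show that every analytic counterexample fails in the same way: the two trajectories have a common limit set, made of six edges of a box. The least degree of a polynomial counterexample in $\R^3$ is five, or seven if all trajectories are required to be bounded.
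\end{abstract}

\section{Introduction}

Much of the theory of monotone systems, as presented in \cite{Smith,HS}, rests on Hirsch's \emph{limit set dichotomy} \cite[Theorem 1.16]{HS}. If the system is strongly monotone and $X,Y$ are bounded trajectories with $X(0)<Y(0)$, then either $\omega(X)<\omega(Y)$, or $\omega(X)=\omega(Y)$ and this set consists of equilibria. Here $p\le q$ is the componentwise order, $p<q$ means $p\le q$ and $p\ne q$, and $p\ll q$ means $p_i<q_i$ for all $i$. A relation between two sets is required to hold for all pairs of their elements.

A system $\dot x=f(x)$ on $\R^n$ is \emph{cooperative} if $\partial f_i/\partial x_j\ge0$ everywhere for $i\ne j$. Such a system is monotone, but need not be strongly monotone. Answering a question in \cite{HS}, Sontag and Wang \cite{SW} constructed a cooperative system in $\R^3$, with all trajectories bounded, for which the dichotomy fails. The dimension is optimal, because bounded trajectories of planar cooperative systems converge. Their vector field is $C^1$, and the oscillation that causes the failure is built into it through a nonanalytic function.

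This leaves open whether the dichotomy can fail in $\R^3$ for polynomial or analytic vector fields. The closest work on the analytic case that we know of is that of Walcher and Zanders \cite{WZ}, who characterize strong monotonicity. We answer the question, and determine how such a failure can occur.

The example is the cyclic system
\begin{equation}\label{e-sys}
\begin{aligned}
\dot x&=(1-x^2)^2\,(z+g(x)),\\
\dot y&=(1-y^2)^2\,(x+g(y)),\\
\dot z&=(1-z^2)^2\,(y+g(z)),
\end{aligned}
\qquad\qquad g(u)=u\quad\text{or}\quad g(u)=\frac{5u-u^3}{4}.
\end{equation}
It is cooperative on all of $\R^3$, and has degree five or seven. For $m\ll M$, define the \emph{hexagon} of the box $[m,M]\subset\R^3$ to be the union of the six edges that contain neither $m$ nor $M$. We show that an open set of trajectories of \eqref{e-sys} have the hexagon of $[-1,1]^3$ as their limit set, and that the edges of this hexagon are heteroclinic orbits (Theorem~\ref{t-ex}). Two ordered trajectories in this open set satisfy neither alternative of the dichotomy.

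We then prove that nothing else can happen. For any analytic cooperative system in $\R^3$, two ordered bounded trajectories have strictly ordered limit sets, or converge to the same equilibrium, or have the same hexagon as limit set (Theorem~\ref{t-tri}). No assumption is made on the equilibria. In particular, the distinct but overlapping limit sets of \cite{SW} cannot occur in an analytic system in $\R^3$. It also follows that both degrees in \eqref{e-sys} are optimal (Theorem~\ref{t-deg}).

A heteroclinic cycle along six edges of a cube is familiar from the replicator dynamics of Jordan's game \cite{GH}, where the feedback loop is negative. In \eqref{e-sys} the loop is positive, and an upward and a downward switch travel around it almost independently. This is reminiscent of Moreau's example of three agents that fail to reach consensus \cite{Mo}.

\section{The Example}

Let $\Hex$ be the hexagon of $[-1,1]^3$. The open cube is invariant under \eqref{e-sys}, and the flow commutes with the map
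\[
S(x,y,z)=(-z,-x,-y),
\]
which has order six. Let $\Pi$ be the polygonal path from $(0,-1,1)$ through $(1,-1,1)$ to $(1,-1,0)$. The paths $S^{-k}\Pi$, $0\le k\le5$, make up $\Hex$. Put
\[
R_K=\{(0,-1+b,1-a):\ a>0,\ \ 400Ka^2<b<a/K\},
\]
and note that $a<1/(400K^2)$ on $R_K$.

\begin{lemma}\label{l-step}
Let $K\ge10^5$, and let $X$ be the trajectory of \eqref{e-sys} starting at $(0,-1+b,1-a)\in R_K$. There is $T>1$ such that $SX(T)\in R_{2K}$ and such that the Hausdorff distance between $X([0,T])$ and $\Pi$, in the maximum norm, is at most $3a$.
\end{lemma}

The lemma is proved in Section~\ref{s-step}.

\begin{theorem}\label{t-ex}
For either choice of $g$, there is a nonempty open set $U\subset(-1,1)^3$ such that $\omega(X)=\Hex$ whenever $X(0)\in U$. The limit set dichotomy fails for every pair $X(0)<Y(0)$ in $U$. For the second choice of $g$, every trajectory in $\R^3$ is bounded.
\end{theorem}

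\begin{proof}
Let $K=10^5$ and $X(0)\in R_K$. Repeated use of Lemma~\ref{l-step} gives times $t_k\to\infty$ with $S^kX(t_k)\in R_{2^kK}$, and the Hausdorff distance between $X([t_k,t_{k+1}])$ and $S^{-k}\Pi$ tends to zero. Thus $\omega(X)=\Hex$. The set $R_K$ is open in the plane $x=0$, and $\dot x>0$ on it, so the union $U$ of the orbits through $R_K$ is open.

The relation $\Hex<\Hex$ is false. Moreover $\Hex$ does not consist of equilibria, since $\dot x>0$ on the open edge $y=-1$, $z=1$. Hence the dichotomy fails.

Finally, let $g(u)=(5u-u^3)/4$. If $x>3$ and $|z|\le x$, then $z+g(x)\le(9x-x^3)/4<0$. By symmetry, every cube $[-\rho,\rho]^3$ with $\rho>3$ is forward invariant.
\end{proof}

\section{The Trichotomy}\label{s-tri}

From now on, $f=(F,G,H)$ is a real-analytic cooperative vector field on $\R^3$, with flow $\vf_t$ and set of equilibria $E$. This class is preserved by translations, by permutations of the coordinates, and by the reflection $p\mapsto-p$. In particular each statement below has an order-reversed version. We write $\one=(1,1,1)$. For a bounded trajectory $X$, the vectors $m(X)$ and $M(X)$ are the componentwise lower and upper limits of $X(t)$ as $t\to\infty$. A line or segment is \emph{axial} if it is parallel to a coordinate axis.

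We use three classical facts about cooperative systems \cite{H1,H2,Smith}.
\begin{itemize}
\item[(A)] For $t\ge0$, the map $\vf_t$ preserves $\le$ and $\ll$, and $D\vf_t\ge0$. This comparison principle extends to time-dependent systems and to sub- and supersolutions. In a linear cooperative system, a nonnegative solution stays nonnegative, and its positive components stay positive.
\item[(B)] A trajectory is monotone after any time at which $f\ge0$ or $f\le0$. A bounded trajectory containing two points related by $\ll$ converges. Hence the closure of a bounded nonconvergent trajectory contains no two such points.
\item[(C)] In dimension at most two, each coordinate of a solution is eventually monotone.
\end{itemize}
A fourth fact is immediate from monotonicity of $f_i$ in the other variables and analytic continuation.
\begin{itemize}
\item[(D)] If $p\le q$, $p_i=q_i$ and $f_i(p)=f_i(q)$, then $f_i$ is constant on the affine span of the box $[p,q]$.
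\end{itemize}

In the next four lemmas, \emph{$X$ is a bounded trajectory that does not converge, and $Y$ is a bounded trajectory}. The proofs are in Section~\ref{s-proofs}.

\begin{lemma}\label{l-basic}\leavevmode
\begin{enumerate}
\item No coordinate $X_i$ tends to a limit $c$ with the sign of $X_i-c$ (positive, negative or zero) eventually constant. In particular, no coordinate is eventually monotone.
\item If $X(0)<Y(0)$, then $X(t)\ll Y(t)$ for all $t>0$.
\item Two points $p<q$ of $\omega(X)$ differ in exactly one coordinate.
\item If $F=G=0$ on the $z$-axis, then $X_1$ and $X_2$ eventually have constant nonzero signs.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{l-hex}
If $\omega(X)$ lies in a finite union of axial lines, then $m(X)\ll M(X)$ and $\omega(X)$ is the hexagon of $[m(X),M(X)]$. The six planes bounding this box are invariant, and $X$ lies in its interior.
\end{lemma}

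It follows that
\begin{equation}\label{e-least}
\text{a limit set with a least or a greatest element is a single point.}
\end{equation}
Indeed, otherwise Lemma~\ref{l-basic}(iii) places it in the three axial lines through that element, and these contain no hexagon.

\begin{lemma}\label{l-trap}
If $p\in\omega(X)$ and $p\ll Y(t_0)$ for some $t_0$, then $p\le\omega(Y)$.
\end{lemma}

A \emph{limit pair} of $(X,Y)$ is a limit of $(X(t_k),Y(t_k))$ with $t_k\to\infty$. The last lemma is the main step. It says that two strongly ordered trajectories cannot drift together along a nonaxial curve of equilibria.

\begin{lemma}\label{l-arc}
Let $X(0)\ll Y(0)$, and let $V$ be an open set meeting $\omega(X)$. Suppose that $p=q\in E$ for every limit pair $(p,q)$ with $p\in V$. Then $\omega(X)\cap V$ meets an axial line of equilibria.
\end{lemma}

We combine the lemmas using two devices of Hirsch \cite{H2}: small shifts in time, and counting along an ordered segment of initial states.

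\begin{proposition}\label{p-line}
Let $Z_s$, $0\le s\le1$, be bounded trajectories with $Z_s(0)=Z_0(0)+sd$, where $d\gg0$. For all but countably many $s$, either $Z_s$ converges or $\omega(Z_s)$ is a hexagon.
\end{proposition}

\begin{proof}
The maps $s\mapsto m(Z_s)$ and $s\mapsto M(Z_s)$ are monotone, so they are continuous outside a countable set. Let $s\in(0,1)$ be a point of continuity of both, and suppose that $Z=Z_s$ does not converge.

There is $s'>s$ such that $Y=Z_{s'}$ has the following property:
\begin{equation}\label{e-never}
\text{there are no $p\in\omega(Z)$ and $t\ge0$ with $p\ll Y(t)$.}
\end{equation}
Otherwise Lemma~\ref{l-trap} gives, for every $s'>s$, a point of $\omega(Z)$ below $m(Z_{s'})$. Letting $s'\downarrow s$ gives a point of $\omega(Z)$ below $m(Z)$, contrary to \eqref{e-least}.

Let $\Lambda$ be the union of the axial lines on which two coordinates $x_i$ are fixed at values in $\{m_i(Z),M_i(Z)\}$. By Lemma~\ref{l-basic}(iv), every invariant axial line that meets $\omega(Z)$ lies in $\Lambda$. Let $P^+$ be the union of those planes $x_i=M_i(Z)$ for which $Z_i(t)<M_i(Z)$ for all $t$. Let $P^-$ be the union of those planes $x_i=m_i(Z)$ for which $Z_i(t)>m_i(Z)$ for all $t$. These sets are closed, and $P^+\cap P^-\subset\Lambda$.

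By Lemma~\ref{l-hex}, it suffices to prove that $\omega(Z)\subset\Lambda$. Suppose not. By reflection, we may assume that $\omega(Z)$ meets the open set $V=\R^3\setminus(\Lambda\cup P^+)$.

Let $(p,q)$ be a limit pair of $(Z,Y)$ with $p\in V$, and let $I=\{i:p_i=q_i\}$. By \eqref{e-never}, $I$ is nonempty. Since $Z(0)\ll Y(0)$, we have $\vf_\sigma(p)\le q$ and $p\le\vf_\sigma(q)$ for all small $|\sigma|$. Hence $f_i(p)=f_i(q)=0$ for $i\in I$. By (D), the affine subspace $\{x_i=p_i,\ i\in I\}$ is invariant.

If $|I|=2$, this gives $p\in\Lambda$, which is excluded. If $I=\{i\}$, then $Z_i-p_i$ has a constant sign, which is nonzero by Lemma~\ref{l-basic}(i). A negative sign gives $p\in P^+$. A positive sign gives $p\ll Y(t)$ when $Y(t)$ is near $q$, contrary to \eqref{e-never}. Therefore $|I|=3$, so that $p=q\in E$. By Lemma~\ref{l-arc}, $\omega(Z)\cap V$ meets $\Lambda$, a contradiction.
\end{proof}

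We can now state the main results.

\begin{theorem}\label{t-tri}
Let $X,Y$ be bounded trajectories of a real-analytic cooperative system on $\R^3$, with $X(0)<Y(0)$. Exactly one of the following holds:
\begin{itemize}
\item[\rm(a)] $\omega(X)<\omega(Y)$;
\item[\rm(b)] $X$ and $Y$ converge to the same equilibrium;
\item[\rm(c)] $\omega(X)=\omega(Y)$ is the hexagon of a box bounded by six invariant planes.
\end{itemize}
\end{theorem}

\begin{theorem}\label{t-deg}
The least degree of a polynomial cooperative system on $\R^3$ that violates the limit set dichotomy is five. Among systems whose trajectories are all bounded, it is seven.
\end{theorem}

\begin{remark}
Theorem~\ref{t-tri} is false for $C^\infty$ systems, as a variant of the construction in \cite{SW} shows. For large $t$, put $L=\log t$, $p(t)=1/L$ and $q(t)=1/L-e^{-L}\cos L$. Then $dq/dL\sim-L^{-2}$, and $\dot q$ and each of its derivatives with respect to $q$ is $O(L^Ce^{-L})$ for some $C$. The same holds for $p$. So $x=p$ and $y=-q$ solve autonomous scalar equations with $C^\infty$ right-hand sides, flat at $0$. Adding $\dot z=x+y$ gives $z=c+\sin\log t$. Nearby values of $c$ yield distinct, overlapping limit sets.
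\end{remark}

\begin{remark}
Theorems~\ref{t-tri} and~\ref{t-deg} do not extend to higher dimensions. The linear system $\dot x=z+x/2$, $\dot y=x+y/2$, $\dot z=y+z/2$ has a periodic orbit $\gamma$. After adding $\dot w=0$, ordered initial states give the limit sets $\gamma\times\{0\}$ and $\gamma\times\{1\}$, which are neither equal nor ordered.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{t-tri}]
The alternatives are clearly exclusive. Suppose first that $\omega(X)\le\omega(Y)$. If the two sets are disjoint, (a) holds. A common point is the greatest element of $\omega(X)$ and the least element of $\omega(Y)$, and then \eqref{e-least} gives (b).

Now suppose that $\omega(X)\le\omega(Y)$ fails. Then no trajectory $Z$ with $X\le Z\le Y$ converges, and this includes $X$ and $Y$. By Lemma~\ref{l-basic}(ii), we may shift time and assume $X(0)\ll Y(0)$. Proposition~\ref{p-line} gives a trajectory $Z$ between $X$ and $Y$ whose limit set is a hexagon. Rescale the coordinates so that its box is $[0,1]^3$. By Lemma~\ref{l-hex}, the bounding planes are invariant, $Z$ lies in $(0,1)^3$, and
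\[
\omega(Z)=\{q:\ \textstyle\min_iq_i=0,\ \max_iq_i=1\}.
\]

Each $p\in\omega(X)$ lies below a point of $\omega(Z)$, so $\min_ip_i\le0$ and $\max_ip_i\le1$. Suppose that $\max_ip_i<1$, and choose $j$ with $p_j\le0$. Then $p\ll Z(t)$ when $Z(t)$ is near the vertex whose only zero coordinate is the $j$th. Lemma~\ref{l-trap} gives $p\le m(Z)=0$.

Thus $\max_ip_i$ takes its values on $\omega(X)$ in $(-\infty,0]\cup\{1\}$. We cannot have $\omega(X)\le0$, since $0\le\omega(Y)$. By connectedness, $\max_ip_i=1$ throughout $\omega(X)$.

If $X_j\le0$ at some time, then this holds at all times. Along times at which $Z$ tends to the $j$th unit vector, we would then obtain a point $p\le0$ of $\omega(X)$, which is impossible. So $X$ lies in the open cube, and $\omega(X)\subset\omega(Z)$. By Lemma~\ref{l-hex}, $\omega(X)=\omega(Z)$. The reflected argument gives $\omega(Y)=\omega(Z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-deg}]
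Theorem~\ref{t-ex} provides the examples. For the lower bounds, suppose that the dichotomy fails for a polynomial field $f$. Then (c) holds, and we may rescale the box to $[-1,1]^3$.

For $j\ne i$, the polynomial $\partial f_i/\partial x_j$ is nonnegative and vanishes on the planes $x_i=\pm1$. It is therefore divisible by $(1-x_i^2)^2$. These derivatives are not all zero, since $X$ does not converge. Hence $\deg f\ge5$.

Suppose now that $\deg f\le6$ and that all trajectories are bounded. The quotients by $(1-x_i^2)^2$ are nonnegative polynomials of degree at most one, so they are constants $B_{ij}\ge0$. Thus
\[
f_i=(1-x_i^2)^2\sum_{j\ne i}B_{ij}x_j+g_i(x_i).
\]
Since $X_i$ oscillates between $-1$ and $1$, the function $f_i$ takes both signs in the open cube arbitrarily near each face $x_i=\pm1$. This forces $g_i=(1-x_i^2)^2h_i(x_i)$, with $\deg h_i\le2$. If $\deg h_i=2$, there is an unbounded trajectory on the invariant line where the other two coordinates equal $1$. Therefore
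\[
f_i=(1-x_i^2)^2(Bx+b)_i
\]
for a matrix $B$ with nonnegative off-diagonal entries and a vector $b$. By (C) and Lemma~\ref{l-basic}(i), $B$ is irreducible.

The same sign changes show that $(Bx+b)_i$ vanishes somewhere on each face $x_i=\pm1$ of the cube. Hence $B\one+b\ge0\ge-B\one+b$, that is, $B\one\ge|b|$ componentwise. If $B\one=0$, then $b=0$, and the equilibria $\lambda\one$ confine $X$ to a smaller cube. So $B\one>0$.

By the Perron--Frobenius theorem there is $w\gg0$ with $w^TB=\mu w^T$, and $B\one>0$ gives $\mu>0$. Since $f(2\one)\ge0$, the trajectory from $2\one$ increases to a limit $q\ge2\one$, and $Bq+b=0$. But
\[
w^T(Bq+b)\ge2\mu w^T\one-w^TB\one=\mu w^T\one>0 .
\]
This contradiction completes the proof.
\end{proof}

\section{Proofs of the Lemmas}\label{s-proofs}

We use the following results of real analytic geometry \cite{BM,DM}.
\begin{itemize}
\item \emph{Cell decomposition.} Finitely many sets definable in the o-minimal structure $\R_{\rm an}$, such as bounded subanalytic sets, admit a common cylindrical decomposition into finitely many analytic cells. In particular, a definable function on $(-1,0)$ is analytic and has constant sign on some interval $(-\delta,0)$.
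\item \emph{Curve selection.} A point in the closure of a semianalytic set is the value at $\sigma=0$ of an analytic curve that lies in the set for small $\sigma>0$.
\item \emph{\L ojasiewicz's inequality.} If $u,v$ are continuous subanalytic functions on a compact subanalytic set, and $v=0$ wherever $u=0$, then $|u|\ge c|v|^N$ for some $c,N>0$.
\end{itemize}

\subsection{Proof of Lemma~\ref{l-step}}\label{s-step}

Both choices of $g$ are odd and satisfy $g(1)=1$, $\frac12\le g'\le2$ on $[-1,1]$, and $g(u)\ge u$ on $[0,1]$. Put $\alpha=1-z$, $\beta=1+y$ and $\gamma=1-x$. Their initial values are $a,b,1$, and
\begin{gather*}
\dot\alpha=\alpha^2(1+z)^2\bigl(1-g(z)-\beta\bigr),\\
\frac{d}{dt}\frac1\beta=(1-y)^2\bigl(\gamma-1-g(y)\bigr),\qquad
\frac{d}{dt}\frac1\gamma=(1+x)^2\bigl(z+g(x)\bigr).
\end{gather*}
Let $[0,T)$ be the maximal interval on which $z>0$ and $b/2<\beta<2b$. We estimate the three variables on this interval.

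Since $\alpha/2\le1-g(z)\le2\alpha$ and $2b\le a/4$, the variable $\alpha$ increases, with $\alpha^3/4\le\dot\alpha\le8\alpha^3$. Hence
\begin{equation}\label{e-alpha}
a^{-2}-16t\le\alpha^{-2}\le a^{-2}-t/2,
\end{equation}
and $T\le2a^{-2}$.

The variable $x$ increases from $0$. For $t\le1$ we have $z\ge1/2$ by \eqref{e-alpha}, so $1/\gamma$ grows at rate at least $1/2$. For $t\ge1$ it follows that $g(x)\ge x\ge1/3$. Therefore
\begin{equation}\label{e-gamma}
1+t/3\le1/\gamma\le1+8t .
\end{equation}
Since $0\le1+g(y)\le2\beta\le4b$, we obtain
\[
\Bigl|\frac1\beta-\frac1b\Bigr|\le12\log(1+T/3)+16bT\le\frac{24}{a}+\frac{32b}{a^2}<\frac1{4b}.
\]
So $\beta$ does not reach $b/2$ or $2b$, and we must have $z(T)=0$. Now \eqref{e-alpha} gives $T\ge a^{-2}/32$, and \eqref{e-gamma} gives $a^2/17\le\gamma(T)\le96a^2$.

We have $SX(T)=(0,-1+\tilde b,1-\tilde a)$, where $\tilde a=\beta(T)$ and $\tilde b=\gamma(T)$. These satisfy
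\[
\frac{\tilde a}{\tilde b}>\frac{b}{192a^2}>2K,\qquad
\frac{\tilde b}{\tilde a^2}>\frac{a^2}{68b^2}>\frac{K^2}{68}>800K .
\]
Thus $SX(T)\in R_{2K}$. Finally, $\beta\le a$ throughout, $\alpha\le2a$ for $t\le1/a$, and $\gamma\le3a$ for $1/a\le t\le T$. Since $x$ increases from $0$ and $z$ decreases to $0$, the bound on the Hausdorff distance follows. \qed

\subsection{Proof of Lemma~\ref{l-basic}}

We first construct a barrier. Fix $c\in\R$ and $R>0$, and let $Q_\delta=(-R,R)\times(-\delta,0)$.

\fact1 \emph{Suppose that $H(\cdot,\cdot,c)$ takes both signs in $Q_\delta$ for every $\delta>0$. Then there are $\delta>0$ and a nonincreasing analytic function $\psi:(-\delta,0)\to(-R,R)$ such that $H(x,y,c)$ has the sign of $x-\psi(y)$ on $Q_\delta$, and at least one of the sets
\[
U^+=\{x\ge\psi(y),\ z\ge c\},\qquad U^-=\{x\le\psi(y),\ z\le c\}
\]
cannot be left by a trajectory while $(x,y)\in Q_\delta$.}

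\smallskip
For small $\delta$, the functions $H(\pm R,y,c)$ have constant signs on $(-\delta,0)$. The hypothesis forces $H(-R,y,c)<0<H(R,y,c)$ there. So $H(\cdot,y,c)$, being analytic, nondecreasing and nonconstant, has a unique zero $\psi(y)$. The function $\psi$ is nonincreasing because $H_y\ge0$. After decreasing $\delta$, cell decomposition shows that $\psi$ is analytic and that
\[
\kappa(y)=F(\psi(y),y,c)-\psi'(y)\,G(\psi(y),y,c)
\]
has constant sign.

Regard $y(t)$ as given, and put $w=x-\psi(y)$. Then $\dot w=F-\psi'G$, $\dot z=H$ is a time-dependent cooperative system for $(w,z)$. The constant $(0,c)$ is a subsolution if $\kappa\ge0$, and a supersolution if $\kappa\le0$. Fact 1 follows from (A).

\medskip
(i) Write $X=(x,y,z)$, and suppose that $y\to0$ with eventually constant sign. If $y$ is eventually zero, $X$ converges by (C). Otherwise we may assume that $y<0$ and that $z$ does not converge. Choose a regular value $c$ of $z(t)$ strictly between its lower and upper limits, and take $R>\sup|x|$.

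At arbitrarily late times, $X$ crosses the plane $z=c$ transversally in each direction, so Fact 1 applies. A late upward crossing puts $X$ in $U^+$, and the next crossing takes it out. The same holds for downward crossings and $U^-$. This contradicts Fact 1.

(ii) The difference $Y-X$ solves a linear cooperative system and is analytic in $t$. By (A), each of its components is either identically zero or positive for all $t>0$. Let $I$ be the set of zero components, so that $|I|\le2$. By (D), for $i\in I$ and $t>0$, the value $f_i(X(t))$ does not change when the coordinates outside $I$ are replaced by $0$. If $I$ is nonempty, $(X_i)_{i\in I}$ therefore solves an autonomous cooperative system of dimension at most two. This contradicts (C) and (i).

(iii) Suppose that $p<q$ differ in $x$ and in $y$. By (A) and (B), their trajectories have the same third coordinate for all $t\ge0$. So $H(p)=H(q)$, and by (D), $H$ is constant on the plane $z=p_3$. This plane is thus invariant or crossed at most once. Hence $X_3-p_3$ eventually has a constant sign, which is nonzero by (i). If it is positive, then $p\ll X(t)$ when $X(t)$ is near $q$. If it is negative, then $X(t)\ll q$ when $X(t)$ is near $p$. Both contradict (B).

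(iv) Since $F=G=0$ on the $z$-axis, $(X_1,X_2)$ solves a linear cooperative system. If $X_1X_2\ge0$ at some time, the two signs are eventually constant by (A). If not, they are constant by continuity. By (i), neither sign is zero. \qed

\subsection{Proof of Lemma~\ref{l-hex}}

The set $\omega=\omega(X)$ is compact, connected and not a point, so it is a finite union of nondegenerate axial segments. Consider a maximal one, say $\ell=\{(0,0)\}\times[z_0,z_1]$. Since $\omega$ is invariant, $F=G=0$ on $\ell$, and hence on the whole $z$-axis.

By Lemma~\ref{l-basic}(iv), $x(t)$ and $y(t)$ eventually have constant nonzero signs. These signs are opposite, since otherwise a point of $X$ near one end of $\ell$ would be related by $\ll$ to the other end. So we may assume that eventually
\[
x(t)>0>y(t),
\]
and then $m_1(X)=M_2(X)=0$. Together with Lemma~\ref{l-basic}(iii), this leaves only two ways for another segment of $\omega$ to branch off $\ell$: from the lower end in the direction of increasing $x$, and from the upper end in the direction of decreasing $y$.

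We claim that both branches are present. The change of variables $(x,y,z)\mapsto(-y,-x,-z)$ exchanges them, so suppose that the upper one is missing. For small $\eta>0$, the box
\[
N=[-\eta,\eta]^2\times[z_0-\eta,z_1+\eta]
\]
meets $\omega$ only in $\ell$ and possibly in the lower branch. Hence $y(t)\to0$ as $t\to\infty$ with $X(t)\in N$. At late times, $X$ can meet $\partial N$ only near $(\eta,0,z_0)$.

Choose a regular value $c\in(z_0,z_1)$ of $z(t)$. Each late visit near the upper end of $\ell$ belongs to an excursion in $N\cap\{z\ge c\}$, which begins with an upward crossing of $z=c$ and ends with a downward one. Along these excursions, $(x,y)\to0$. So Fact 1 applies with $R=2\eta$. At the upward crossings $\psi(y)<x$, whence $\psi(0-)\le0$.

The excursions start in $U^+$ and then leave it, so $U^-$ is the set that cannot be left. After a late excursion, $X$ therefore stays in $U^-$ for as long as it stays in $N$. During that time $x\le\psi(y)<\eta/2$, so $X$ never reaches $\partial N$. Then $z\le c$ forever, which is absurd. This proves the claim.

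We have shown that on every maximal segment, one of the two constant coordinates is at its lower limit and the other is at its upper limit. Applied to the two branches of $\ell$, this gives $z_0=m_3(X)$ and $z_1=M_3(X)$. The branches also show that $m=m(X)\ll M=M(X)$. Thus every maximal segment is an edge of the hexagon of $[m,M]$, and its two neighboring edges lie in $\omega$. So $\omega$ is that hexagon.

In the plane $z=m_3$, the function $H$ vanishes on the lines $x=M_1$ and $y=M_2$, which carry edges of $\omega$. Applying (D) to $(M_1,M_2-1,m_3)$ and $(M_1+1,M_2,m_3)$ shows that $H=0$ on this plane. The other five planes are treated in the same way. Since $X$ cannot cross them, it lies in the open box. \qed

\subsection{Proof of Lemma~\ref{l-trap}}

We may take $t_0=0$. If $p$ is an equilibrium, the assertion follows from (A).

Suppose next that $p$ lies on a nonconstant periodic orbit. Let $\Omega$ be the set of limit pairs of $(\vf_t(p),Y(t))$, which is compact and invariant. Let $\theta$ be the supremum of the numbers $\theta'$ such that $\vf_\sigma(u)\le q$ for all $(u,q)\in\Omega$ and $0\le\sigma\le\theta'$. Then $\theta>0$, since $p\ll Y(0)$.

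Assume that $\theta<\infty$. An equality $\vf_\theta(u)=q$ would give $f(q)\ge0$, which is impossible on a periodic orbit by (B). So $\vf_\theta(u)<q$ on $\Omega$. By invariance and Lemma~\ref{l-basic}(ii), $\vf_\theta(u)\ll q$ on $\Omega$. Compactness then allows $\theta$ to be increased, a contradiction. Hence $\theta=\infty$, and $p\le\omega(Y)$.

It remains to treat a point $p$ that is neither an equilibrium nor periodic. We use the reduction to a planar flow due to Hirsch \cite{H1}, with an invariant surface of the kind used by Tak\'a\v c \cite{T}. Compose $f$ with the nearest-point projection onto a large box containing $X$ and $Y$. The new field is bounded and Lipschitz, and its flow still preserves $\le$ and $\ll$. The set
\[
L=\{u:\ \vf_t(u)\ll X(t')\text{ for some }t,t'\ge0\}
\]
is open, is invariant in both time directions, and contains all points below any of its points. By (B), the closure of the trajectory $X$ lies in $\partial L$. The boundary $\partial L$ meets each line parallel to $\one$ exactly once, and contains no two points related by $\ll$. So projection along $\one$ is a bi-Lipschitz map of $\partial L$ onto a plane. It identifies the flow on $\partial L$ with the flow of a Lipschitz planar vector field.

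In this plane, take a transversal segment $\Sigma$ with $p$ in its interior. The standard lemmas of Poincar\'e--Bendixson theory give the following, since $p$ is not periodic. The trajectory of $p$ never returns to $\Sigma$. The successive crossings $p_1,p_2,\dots$ of $\Sigma$ by $X$ tend strictly monotonically to $p$. The orbit arc from $p_k$ to $p_{k+1}$ and the segment $\overline{p_kp_{k+1}}\subset\Sigma$ bound a forward invariant region, which can be entered only through that segment. This region contains the part of $\Sigma$ beyond $p_{k+1}$, and its closure misses the part before $p_k$.

Consequently, a trajectory starting in $\overline{p_kp_{k+1}}$ can next meet $\Sigma$ only in $\overline{p_kp_{k+3}}$. So a trajectory starting in $J_k=\overline{p_kp}$ meets $\Sigma$ only in $J_k$.

Take $k\ge2$ so large that $J_k\ll Y(0)$, and let $t$ exceed the travel time from $p_k$ to $p_{k+1}$. For $u\in J_k$, let $n(u)$ count the times in $(0,t]$ at which the trajectory of $u$ meets $\Sigma$. All these crossings are transversal and interior to $\Sigma$. If $\vf_t(J_k)$ were disjoint from $J_k$, then $n$ would be locally constant on $J_k$. But $n(p_k)\ge1$ and $n(p)=0$.

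Hence $\vf_t(J_k)$ meets $J_k$. By (A), $Y(t)$ lies above a point of $J_k$ for every large $t$. Letting $t\to\infty$ and then $k\to\infty$ gives $p\le\omega(Y)$. \qed

\subsection{Proof of Lemma~\ref{l-arc}}

Let $A$ be the closure of the set where $f$ has both a positive and a negative component. This set is semianalytic, and $\omega(X)\subset A$ by (B).

\fact2 \emph{The set $A\cap E$ has dimension at most one.}

\smallskip
Otherwise it contains a connected piece of analytic surface $\Sigma$, with normal $\nu$. There are three cases.

Suppose that two components of $\nu$ have opposite signs at some point, say $\nu_1\nu_2<0$. For an interval of values of $c$, the curve $\Sigma\cap\{z=c\}$ then contains ordered points that differ in both $x$ and $y$. By (D) and analyticity, $H\equiv0$. This contradicts Lemma~\ref{l-basic}(i).

Suppose that at some point $\nu\ge0$, up to sign, with at least two nonzero components. For each $i$ there is $j\ne i$ with $\nu_j>0$, and a nearby point can be joined to $\Sigma$ in the $j$th coordinate direction. So $f\ge0$ on one side of $\Sigma$ and $f\le0$ on the other. This contradicts $\Sigma\subset A$.

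In the remaining case, $\nu$ is everywhere parallel to an axis, and $\Sigma$ lies in a plane, say $z=c$. The whole plane then consists of equilibria. So $X$ stays on one side of it, where $F$ does not change sign. This again contradicts Lemma~\ref{l-basic}(i), and proves Fact 2.

\medskip
The set $\omega(X)\cap V$ is infinite and is contained in $A\cap E$. By Fact 2, it contains a point $e$ near which $A\cap E$ is a regular analytic curve. Take a small closed ball in $V$, centered at $e$. At arbitrarily late times, $X$ travels inside the ball from points tending to $e$ to the boundary, and its distance from the curve tends to zero while it does so.

We thus obtain a compact oriented subarc $\Gamma\subset\omega(X)\cap V$ of the curve, and intervals $I_k$ tending to infinity, such that $(X|_{I_k})$ is a passage along $\Gamma$. By a \emph{passage} we mean a sequence $(W_k)$ of compact trajectory segments whose distance from $\Gamma$ tends to zero uniformly, and whose initial and final points tend to those of $\Gamma$. To \emph{refine} a passage is to take a subsequence and subintervals that form a passage along a subarc, again called $\Gamma$. This can be done for any subarc.

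If $\Gamma$ is axial, its line consists of equilibria by analyticity, and we are done. We assume that $\Gamma$ is not axial and derive a contradiction. After refinement, each component of the oriented tangent $\tau$ of $\Gamma$ is either nowhere zero or identically zero. By Lemma~\ref{l-basic}(iii), we may number the coordinates so that
\[
\tau_1<0<\tau_2 .
\]
The next fact is a Rolle-type argument. Arguments of this kind are used in the study of nonoscillating trajectories \cite{CMS}.

\fact3 \emph{Let $\Phi$ be analytic near $\Gamma$. Any passage can be refined so that $\Phi$ has one and the same sign (positive, negative or zero) on all its segments.}

\smallskip
Assume $\Phi\not\equiv0$, and fix a short subarc $\Gamma'$ in the interior of $\Gamma$. If $W_k(t)\ge e'$ for some $e'\in\Gamma'$, then the final point of $W_k$ also lies above the equilibrium $e'$. Since $\tau_1<0$, this is impossible for large $k$. So $W_k$ avoids the wall $\Gamma'+[0,\infty)\one$.

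Choose a constant vector $w$ independent of $\tau$ and $\one$, and use the cylindrical coordinates
\[
(s,\rho,\vartheta)\mapsto\Gamma(s)+\rho\cos\vartheta\,\one+\rho\sin\vartheta\,w .
\]
After refinement, $\rho>0$ and $0<\vartheta<2\pi$ on every $W_k$.

By cell decomposition, there is a rectangle $s_0<s<s_1$, $0<\rho<\rho_0$ over which the zero set of $\Phi$ consists of finitely many analytic graphs $\vartheta=\vartheta_j(s,\rho)$, $1\le j\le n$. We can also arrange that the derivative of $\vartheta-\vartheta_j$ along $f$ has constant sign on the $j$th graph. If this sign is zero, the graph is locally invariant. Otherwise a trajectory segment that stays over the rectangle and avoids the wall meets the graph at most once.

After another refinement, $\Phi\circ W_k$ is therefore identically zero or has at most $n$ zeros. Refining to a suitable one of $n+1$ disjoint subarcs proves Fact 3.

\medskip
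By Fact 3 with $\Phi=G$, we may assume that $X_2$ increases on each $I_k$. Mark $N_k$ times in $I_k$ at which $X_2$ takes equally spaced values across its range, where
\[
N_k=\lfloor1/\delta_k\rfloor,\qquad\delta_k=\max_{I_k}\|Y-X\|_1 .
\]
The hypothesis on limit pairs gives $\delta_k\to0$.

Let $d=Y(0)-X(0)\gg0$. For $0\le s\le1$, put $Z_s(t)=\vf_t(X(0)+sd)$ and $\xi_s=\partial Z_s/\partial s$. Both $\xi_s$ and $f(Z_s)$ solve the variational equation along $Z_s$. By (A), there is $\ve>0$ such that
\begin{equation}\label{e-xi}
\xi_s(t)\ge\ve\,|f(Z_s(t))|\qquad\text{componentwise, for all $s$ and all $t\ge0$.}
\end{equation}
Since $\int_0^1\xi_s\,ds=Y-X$, there is $s_k$ for which the sum of $\|\xi_{s_k}\|_1$ over the marked times of $I_k$ is at most $1$.

Put $W_k=Z_{s_k}|_{I_k}$, and write $\xi$ for $\xi_{s_k}$. Since $W_k-X\to0$ uniformly, $(W_k)$ is a passage, and every refinement of it contains marked times for large $k$. It is therefore enough to find a refinement on which the first component $\xi^1$ of $\xi$ tends to infinity uniformly.

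By Fact 3, a translation, a permutation and possibly the reflection, we can reduce to one of two cases:
\begin{align*}
\text{(I)}\quad&\tau_1<0<\tau_2\ \text{ and }\ \tau_3>0;\\
\text{(II)}\quad&\tau_1<0<\tau_2,\ \ z=0\text{ on }\Gamma,\ \text{ and }\ z\ge0\text{ on every }W_k.
\end{align*}
The reflection changes neither the variational equation nor \eqref{e-xi}. Below, $c$ and $C$ denote positive constants independent of $k$, and all estimates hold on $W_k$ for large $k$.

By Fact 3, we may assume $G>0$ on $W_k$. Use $y$ as the parameter, and denote $d/dy$ by a prime. If $\Phi$ is analytic and vanishes on $\Gamma$, then $\Phi''$ is an analytic function divided by $G^3$. After refinement, $\Phi\circ W_k$ is thus a convex or concave function of $y$ that tends uniformly to zero. After a further refinement,
\begin{equation}\label{e-der}
\Phi'\to0\quad\text{uniformly.}
\end{equation}

Write $\Gamma$ as $(x_\Gamma(y),y,z_\Gamma(y))$, and let $r$ be the Euclidean length of $(x-x_\Gamma(y),\,z-z_\Gamma(y))$. Applying \eqref{e-der} to these two components gives $r'\to0$ and $f/G\to\tau/\tau_2$. In particular $F<0<G$, so $W_k\subset A$, and $|F|$, $G$ and $\|f\|$ are comparable. Near $\Gamma$, the zeros of $f$ in $A$ are zeros of $r$. \L ojasiewicz's inequality therefore gives an integer $N$ such that
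\begin{equation}\label{e-loj}
|F|\ge r^N,\qquad G\ge r^N .
\end{equation}

\fact4 \emph{After refinement, $F_yG+F_zH\ge c\,G|F|/r$.}

\smallskip
For a point $(x,y,z)$ near $\Gamma$, let $(0,u_1,u_2)$ be its displacement from the point of the curve with the same $x$. Then $|u|\le Cr$. Let $u_j^\pm$ be the positive and negative parts of $u_j$. We claim that for each fixed $x$ there is an integer $n$ such that
\begin{equation}\label{e-slice}
u_1^-F_y+u_2^-F_z\ge\frac1n\bigl(|F|+u_1^+F_y+u_2^+F_z\bigr)
\quad\text{whenever $F<0$ and $|u|<1/n$.}
\end{equation}

If not, curve selection gives an analytic curve $u(\sigma)$, with $u(0)=0$ and $F<0$ for $\sigma>0$, along which the ratio of the left side to the bracket tends to zero. Along this curve,
\[
\sigma\frac{dF}{d\sigma}=(l_0+o(1))F,\qquad\sigma\frac{du_j}{d\sigma}=(l_j+o(1))u_j,
\]
with positive integers $l_0,l_1,l_2$. The chain rule gives
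\[
(l_0+o(1))|F|+(l_1+o(1))u_1F_y+(l_2+o(1))u_2F_z=0 .
\]
Since $F_y,F_z\ge0$, the ratio is bounded away from zero. This proves the claim.

For each $n$, the set of $x$ for which \eqref{e-slice} holds is closed. By Baire's theorem, one value of $n$ works on a subarc, and we refine to the interior of that subarc.

In case (I), \eqref{e-slice} gives $F_y+F_z\ge c|F|/r$. Since also $H\ge cG$, Fact 4 follows.

In case (II) we have $u_2=z\ge0$, so \eqref{e-slice} gives $u_1<0$ and
\begin{equation}\label{e-II}
|F|+zF_z\le CrF_y .
\end{equation}
Since $x_\Gamma$ is decreasing, $u_1<0$ means that $x<x_\Gamma(y)$. Hence $G(x,y,0)\le0$, and \eqref{e-loj} yields $0<r^N\le G\le Cz$.

The second derivative of $z^{1/N}$ has the sign of $zz''-(1-1/N)(z')^2$, which is an analytic function divided by $G^3$. The argument for \eqref{e-der} therefore gives $(z^{1/N})'\to0$ after refinement. It follows that $r|z'|/z\to0$. Now \eqref{e-II} gives
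\[
F_yG+F_zH=G(F_y+F_zz')\ge GF_y\bigl(1-Cr|z'|/z\bigr)\ge c\,G|F|/r .
\]
This proves Fact 4.

\medskip
Since $\xi\ge0$, the variational equation gives $\dot\xi^1\ge F_x\xi^1$. Also $\dot F=F_xF+F_yG+F_zH$, with $F<0$. By Fact 4,
\[
\Bigl(\log\frac{\xi^1}{|F|}\Bigr)'\ge\frac{F_yG+F_zH}{G|F|}\ge\frac cr .
\]
Put $\Theta=r^N\xi^1/|F|$. Then $\Theta\le\xi^1$ by \eqref{e-loj}, and $(\log\Theta)'\ge c/(2r)$ because $r'\to0$.

Let $y_k$ and $r_k$ be the initial values of $y$ and $r$ on $W_k$. By \eqref{e-xi}, $\Theta(y_k)\ge\ve r_k^N$. With $\eta=c/(2N+2)$, we have $r\le r_k+\eta(y-y_k)$ for large $k$. Integrating,
\[
\xi^1\ge\Theta\ge\ve r_k^N\Bigl(1+\frac{\eta(y-y_k)}{r_k}\Bigr)^{N+1}
\ge\frac{\ve\,\eta^{N+1}(y-y_k)^{N+1}}{r_k}.
\]
Since $r_k\to0$, this tends to infinity uniformly along the second half of $\Gamma$. That contradicts the bound at the marked times, and the lemma is proved. \qed

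\end{document}
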